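\documentclass[a4paper,twoside]{article}
\usepackage{a4,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Np}{N^{1,p}}
\newcommand{\Npz}{N^{1,p}_0}
\newcommand{\bdP}{\partial_{\rm P}}
\newcommand{\bdR}{\partial_{\rm RSP}}
\newcommand{\CapP}{\overline{C}{}^{P}_{p}}
\newcommand{\din}{d_{\rm in}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\UU}{\mathcal{U}}

\begin{document}

\title{Inaccessible prime ends, resolutivity, and a Sobolev function
with totally bounded sublevel sets}
\author{Claude}
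\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small
{\bf Abstract}. Let $\Om$ be a bounded domain in a complete doubling metric
measure space with a $p$-Poincar\'e inequality. Adamowicz and Shanmugalingam
proved that the prime ends of $\Om$ which are not rectifiably accessible form a
set of prime end capacity zero. They also proved that boundary data which are
Mazurkiewicz Lipschitz on the remaining prime ends are resolutive. We derive
both theorems from one explicit Sobolev function, a sum of truncated distance
functions, whose sublevel sets are totally bounded in the inner metric of $\Om$.
The proof of resolutivity uses no earlier results on prime end Perron solutions,
and it removes the Zorn-type hypothesis on the ends of $\Om$ under which the
theorem was known.}

\bigskip
\noindent{\small \emph{Key words and phrases}: capacity, inner metric,
Mazurkiewicz distance, metric measure space, $p$-harmonic function, Perron
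method, prime end, resolutivity.}

\medskip
\noindent{\small Mathematics Subject Classification (2020):
Primary: 31E05; Secondary: 31B15, 31C15, 31C45, 30L99.}

\section{Introduction}

The Dirichlet problem for $p$-harmonic functions asks for a minimizer of the
$p$-energy in a domain $\Om$ with given boundary values. What counts as the
boundary is part of the problem. In a slit disc, for instance, one would like to
assign independent values to the two sides of the slit, and Carath\'eodory's
prime ends make this possible. A theory of prime ends for domains in metric
spaces was set up in~\cite{ABBS}. The Perron method for the resulting boundary
$\bdP\Om$ was developed in~\cite{BBSmaz} for domains that are finitely connected
at the boundary, and by Estep and Shanmugalingam~\cite{ES} for more general
domains, where $\bdP\Om$ need not be compact.

Adamowicz and Shanmugalingam~\cite{AS} showed that only the rectifiably
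accessible prime ends matter. Their paper has two principal results. By
\cite[Theorem~3.3]{AS}, the set $\FF$ of all other prime ends has prime end
capacity zero. By \cite[Theorem~4.1]{AS}, a function on $\bdP\Om$ which is
Lipschitz off $\FF$ in the Mazurkiewicz metric is resolutive, and its values on
$\FF$ do not affect the solution. The purpose of this note is to give short,
direct proofs of both results, see Theorems~\ref{thm:cap} and~\ref{thm:res}.

The proofs in~\cite{AS} are the only ones we know of. For the capacity theorem,
the prime ends in $\FF$ are sorted into three classes. Two of these are handled
by passing to a limit of curves, and showing by surgery on the curves that the
limit has positive length in $\partial\Om$. Resolutivity is then deduced from
\cite[Theorems~7.7 and~7.8]{ES}. Those theorems rest on a theory of
quasicontinuity for the prime end capacity and on a comparison principle. The
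latter requires the construction of prime ends in \cite[Section~5]{ES}, under the
hypothesis that every totally ordered family of ends has a lower bound.

We replace all of this by the function
\[
  u=1+\sum_{n=1}^\infty\min\{1,\din(\,\cdot\,,K_n)\},
\]
where $\din$ is the inner metric and the compact sets $K_n$ exhaust $\Om$
rapidly. A sequence along which $u$ is bounded has a $\din$-Cauchy subsequence.
If the sequence tends to the boundary, then joining the dots produces a
rectifiably accessible prime end. Hence $u$ blows up at $\FF$, which gives the
capacity theorem. The same property substitutes for compactness of the boundary
in the Perron method, so that neither the comparison principle of~\cite{ES} nor
the hypothesis on ends is needed.

The ingredients have precedents. Weights that grow near $\partial\Om$ are used
in~\cite{AS}. Total boundedness is obtained from truncated distance functions in
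the tightness proofs of R\"ockner and Schmuland~\cite{RS} for capacities of
Dirichlet forms. It is obtained from sums of characteristic functions of
complements of compact sets by Eriksson-Bique and Poggi-Corradini
\cite[Section~2.2]{EP}, and Lemma~\ref{lem:u} is a version of these devices for
the inner metric. The chain in Lemma~\ref{lem:end} is the usual one attached to a
curve, see \cite[Section~7]{ABBS} and \cite[Section~2]{ES}. Producing upper
functions from obstacle problems follows~\cite{BBSper}, and comparing functions
outside compact sets is the idea behind Wiener solutions, see~\cite{BBSj}.

The note is organized as follows. Section~2 contains the definitions and the
standard facts that we use. In Section~3 we construct $u$ and prove the capacity
theorem, and in Section~4 we prove resolutivity.

\section{Notation and preliminaries}

Our definitions are those of~\cite{AS}. For background on analysis and
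potential theory in metric spaces we refer to~\cite{BB}.

\subsection{Newtonian spaces}

Let $1<p<\infty$, and let $(X,d,\mu)$ be a complete metric space with a doubling
measure supporting a $p$-Poincar\'e inequality. Then closed bounded subsets of
$X$ are compact. Moreover, $X$ is quasiconvex: any $x,y\in X$ are joined by a
curve of length at most $Cd(x,y)$. Consequently, components of open sets are
open and rectifiably connected, see \cite[Chapter~4]{BB}.

Let $V\subset X$ be open. A Borel function $g\ge0$ is an \emph{upper gradient} of
$v$ in $V$ if $|v(x)-v(y)|\le\int_\gamma g\,ds$ for every rectifiable curve
$\gamma$ in $V$ with end points $x$ and $y$. The space $\Np(V)$ consists of the
functions $v\in L^p(V)$ with an upper gradient in $L^p(V)$. Its norm is
$(\|v\|_p^p+\|g_v\|_p^p)^{1/p}$, where $g_v$ is the minimal $p$-weak upper
gradient. The map $v\mapsto\|g_v\|_p$ is a seminorm, and $g_v=g_w$ a.e.\ on
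$\{v=w\}$. We write $\Npz(V)$ for the functions whose zero extension belongs to
$\Np(X)$, and $C_p$ for the Sobolev capacity in $X$.

\subsection{Prime ends}

Let $\Om\subsetneq X$ be a bounded domain. For $x,y\in\Om$, the \emph{inner
distance} $\din(x,y)$ is the infimum of the lengths of curves in $\Om$ from $x$ to
$y$. The \emph{Mazurkiewicz distance} $d_M(x,y)$ is the infimum of the diameters of
compact connected subsets of $\Om$ containing $x$ and $y$. We have
$d\le d_M\le\din$, and by quasiconvexity the three metrics are locally
biLipschitz equivalent in $\Om$.

\begin{deff}
A \emph{chain} is a decreasing sequence of connected sets $E_k\subsetneq\Om$ such
that, for every $k$,
\[
 \overline{E}_k\cap\partial\Om\ne\varnothing
 \quad\text{and}\quad
 d_M(\Om\cap\partial E_k,\,\Om\cap\partial E_{k+1})>0,
\]
and whose \emph{impression} $\bigcap_k\overline{E}_k$ lies in $\partial\Om$. A chain
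$\{D_k\}$ \emph{divides} $\{E_k\}$ if each $E_k$ contains some $D_l$. Chains that
divide each other define the same \emph{end} $[E_k]$. An end is a \emph{prime end}
if no other end divides it, and $\bdP\Om$ is the set of prime ends.
\end{deff}

A sequence in $\Om$ \emph{converges} to $\xi=[E_k]$ if each $E_k$ contains all but
finitely many of its terms. Limits and lower limits of functions at $\xi$ are
taken along such sequences. We call a sequence in $\Om$ \emph{escaping} if it has
no cluster point in $\Om$. A sequence converging to a prime end is escaping,
because its cluster points belong to the impression.

\begin{deff}
A prime end $[E_k]$ is \emph{rectifiably accessible} if its impression is a single
point $x$ and there is a rectifiable curve $\gamma:[0,1]\to X$, with
$\gamma([0,1))\subset\Om$ and $\gamma(1)=x$, such that each $E_k$ contains a tail
$\gamma((t_k,1))$, $t_k<1$. These prime ends form the set $\bdR\Om$, and we put
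\[
   \FF=\bdP\Om\setminus\bdR\Om.
\]
\end{deff}

Thus $\FF$ consists of the non-singleton prime ends and the rectifiably
inaccessible singleton ones. The metric $d_M$ is extended to singleton prime ends
by passing to the limit along sequences converging to them, see
\cite[Section~9]{ABBS}. In particular $d_M\le\diam\Om$, and
\begin{equation}\label{eq:dM}
   d_M(x_j,\xi)\to0\quad\text{whenever } x_j\to\xi\in\bdR\Om.
\end{equation}

\begin{deff}
The \emph{prime end capacity} $\CapP(E)$ of $E\subset\bdP\Om$ is the infimum of
$\|v\|_{\Np(\Om)}^p$ over all $v\in\Np(\Om)$ such that
$\liminf_{y\to\xi}v(y)\ge1$ for every $\xi\in E$.
\end{deff}

\subsection{Perron solutions}

The material in this subsection is used only in Section~4. Let $V\subset X$ be a
nonempty bounded open set with $C_p(X\setminus V)>0$. A continuous function is
\emph{$p$-harmonic} in an open set if it minimizes the energy $\int g_v^p\,d\mu$
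there under compactly supported perturbations. For $\psi\in\Np(V)$, we denote by
$H_V\psi$ the $p$-harmonic function which minimizes the energy in
$\psi+\Npz(V)$.

A lower semicontinuous function $w:\Om\to(-\infty,\infty]$, $w\not\equiv\infty$, is
\emph{$p$-superharmonic} if $H_V\psi\le w$ in $V$ whenever $V\Subset\Om$ is open and
nonempty, $\psi$ is Lipschitz on $X$, and $\psi\le w$ on $\partial V$.

\begin{deff}
For $f:\bdP\Om\to[-\infty,\infty]$, let $\UU_f$ be the set of $p$-superharmonic
functions $w$ in $\Om$ which are bounded from below and satisfy
$\liminf_{y\to\xi}w(y)\ge f(\xi)$ for all $\xi\in\bdP\Om$. The \emph{upper} and
\emph{lower Perron solutions} are
\[
   \overline{P}f=\inf_{w\in\UU_f}w
   \quad\text{and}\quad
   \underline{P}f=-\overline{P}(-f).
\]
If they coincide, then $f$ is \emph{resolutive} and we write $Pf$ for both.
\end{deff}

We shall use three standard facts, none of which involves prime ends.

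\begin{itemize}
\item[(A)] The Banach space $\Npz(V)$ is reflexive, $\|g_\varphi\|_p$ is an
equivalent norm on it, and Lipschitz functions with compact support in $V$ are
dense in it. Reflexivity is inherited from $\Np(X)$, see~\cite{Ch} or the
elementary proof in~\cite{AHM}. For the other claims see \cite[Chapter~5]{BB}.

\item[(B)] Let $\psi\in\Np(V)$ and let $S\subset V$ be measurable. Among the
functions $v\in\psi+\Npz(V)$ with $v\ge\psi$ a.e.\ in $S$, the energy has a
minimizer, unique up to sets of capacity zero. It has a representative with
$v(x)=\essliminf_{y\to x}v(y)$ for all $x\in V$. This representative is
$p$-superharmonic in $V$ and $p$-harmonic in every open subset of $V\setminus S$.
For $S=\varnothing$ it is $H_V\psi$. See~\cite{KM} or \cite[Chapters~7--9]{BB}.

\item[(C)] A sequence of $p$-harmonic functions in $V$ which is bounded in
$L^p(V)$ is locally uniformly bounded and locally equicontinuous. See~\cite{KS}
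or \cite[Chapter~8]{BB}.
\end{itemize}

\emph{From now on $X$ and $p$ are as in Section~2.1, and $\Om\subsetneq X$ is an
arbitrary bounded domain. No condition is imposed on its ends.}

\section{Prime ends that are not rectifiably accessible have capacity zero}

We first construct the function described in the introduction.

\begin{lem}\label{lem:u}
There is a locally Lipschitz function $u:\Om\to[1,\infty)$ in $\Np(\Om)$ such that
each set $\{u\le M\}$, $M<\infty$, is totally bounded with respect to $\din$.
\end{lem}

\begin{proof}
Choose $r_n\searrow0$ so that the compact sets
$K_n=\{x:\dist(x,X\setminus\Om)\ge r_n\}$ are nonempty and
$\mu(\Om\setminus K_n)\le2^{-np}$. Put
\[
  u_n=\min\{1,\din(\,\cdot\,,K_n)\},\qquad
  u=1+\sum_{n=1}^\infty u_n,\qquad
  g=\sum_{n=1}^\infty\chi_{\Om\setminus K_n}.
\]
The sums are locally finite, so $u$ is locally Lipschitz. Also $\|g\|_p\le1$ and
$u\le1+g$.

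Let $\gamma$ be a rectifiable curve in $\Om$ from $x$ to $y$, where
$u_n(x)\ge u_n(y)$. Let $z$ be its first point in $K_n$, or $z=y$ if there is none.
Since $u_n$ is $1$-Lipschitz with respect to $\din$,
\[
  u_n(x)-u_n(y)\le u_n(x)-u_n(z)\le\int_\gamma\chi_{\Om\setminus K_n}\,ds.
\]
Hence $g$ is an upper gradient of $u$, and $u\in\Np(\Om)$.

Finally, $u_1\ge u_2\ge\dots$, and so $nu_n\le u$. For every $n>M$, the set
$\{u\le M\}$ therefore lies within inner distance $M/n$ of $K_n$. As $K_n$ is
compact also with respect to $\din$, total boundedness follows.
\end{proof}

We fix this function $u$ for the rest of the note.

\begin{lem}\label{lem:end}
Every escaping sequence $\{x_j\}$ with $\sup_j u(x_j)<\infty$ has a subsequence
which converges to a rectifiably accessible prime end, and to no other prime end.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:u} we may pass to a subsequence with
$\din(x_j,x_{j+1})<2^{-j}$. It converges in $X$ to a point $x\in\partial\Om$. Join
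each $x_j$ to $x_{j+1}$ in $\Om$ by a curve of length less than $2^{-j}$. Together
these form a rectifiable curve $\gamma:[0,1]\to X$ with $\gamma([0,1))\subset\Om$
and $\gamma(1)=x$.

Let $r=d(x,x_1)$, and let $D_k$ be the component of $\Om\cap B(x,r/k)$ containing a
tail of $\gamma$. Components of open sets are open, so
$\Om\cap\partial D_k\subset\{y:d(y,x)=r/k\}$. Since $d_M\ge d$, it follows that
$\{D_k\}$ is a chain with impression $\{x\}$. Each $D_k$ contains all but finitely
many $x_j$.

We claim that \emph{$[D_k]$ divides every end $[E_k]$ such that
$E_k\cap D_l\ne\varnothing$ for all $k$ and $l$.} Given $k$, take $l$ with
\[
   2r/l<d_M(\Om\cap\partial E_k,\,\Om\cap\partial E_{k+1}).
\]
If $D_l\not\subset E_k$, then some curve in $D_l$ joins a point of $E_{k+1}$ to a
point outside $E_k$. This curve meets both $\partial E_{k+1}$ and $\partial E_k$
and has diameter at most $2r/l$, contrary to the choice of $l$. The claim follows.

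The claim applies to every end that divides $[D_k]$. Hence $[D_k]$ is a prime end,
and it is rectifiably accessible along $\gamma$. The claim also applies to every
prime end to which $\{x_j\}$ converges. Such a prime end is thus divided by
$[D_k]$, and so equals $[D_k]$.
\end{proof}

The first principal result of~\cite{AS} is now immediate.

\begin{thm}\label{thm:cap}
We have $\lim_{y\to\xi}u(y)=\infty$ for every $\xi\in\FF$. In particular,
$\CapP(\FF)=0$.
\end{thm}

\begin{proof}
If $u$ is bounded along some sequence converging to a prime end $\xi$, then
$\xi\in\bdR\Om$ by Lemma~\ref{lem:end}. This proves the first statement. Hence
$\varepsilon u$ is admissible for $\CapP(\FF)$ for every $\varepsilon>0$, and
$\CapP(\FF)\le\varepsilon^p\|u\|^p_{\Np(\Om)}\to0$ as $\varepsilon\to0$.
\end{proof}

\begin{example}
As in \cite[Example~2.16]{AS}, remove from $(0,1)^2$ the slits
$[\frac12,1]\times\{\frac1{2n}\}$ and $[\frac14,\frac34]\times\{\frac1{2n+1}\}$,
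$n\ge1$. Let $x_m$ be the centre of the channel
$(\frac12,\frac34)\times(\frac1{m+1},\frac1m)$, $m\ge2$. The sequence $\{x_m\}$ is
$\din$-bounded, so the distance from a base point does not blow up along it.
However, for each $n$ the $m$th channel misses $K_n$ when $m$ is large, and then
$u(x_m)\ge nu_n(x_m)\ge n/8$. Thus $u(x_m)\to\infty$.
\end{example}

\section{Resolutivity without a condition on the ends}

The next theorem contains the second principal result of~\cite{AS}.

\begin{thm}\label{thm:res}
Assume that $C_p(X\setminus\Om)>0$. Let $f:\bdP\Om\to[-\infty,\infty]$ be real-valued
and $d_M$-Lipschitz on $\bdR\Om$, and let $F$ be any $d_M$-Lipschitz extension of
$f|_{\bdR\Om}$ to $\Om\cup\bdR\Om$. Then $f$ is resolutive and
\[
    Pf=H_\Om F.
\]
In particular, two such functions which agree on $\bdR\Om$ have the same Perron
solution.
\end{thm}

An extension $F$ exists by McShane's theorem~\cite{McS}, and $H_\Om F$ is the
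function denoted $H_\Om f$ in~\cite{AS}. Note that $F$ is bounded and locally
Lipschitz in $\Om$. It has a constant upper gradient, since $d_M\le\din$, and so
$F\in\Np(\Om)$. By~\eqref{eq:dM},
\begin{equation}\label{eq:F}
    \lim_{y\to\xi}F(y)=f(\xi)\quad\text{for all }\xi\in\bdR\Om.
\end{equation}

We write $h=H_\Om F$. The following lemma is the usual observation that
minimizing sequences converge to the minimizer, cf.\
\cite[Proposition~10.18]{BB}. All norms are taken over $\Om$.

\begin{lem}\label{lem:min}
Let $\psi_j\to h$ in $\Np(\Om)$, and let $v_j\in\psi_j+\Npz(\Om)$ satisfy
$\|g_{v_j}\|_p\le\|g_{\psi_j}\|_p$. If all $v_j$ are $p$-harmonic in a ball
$B\Subset\Om$, then a subsequence of $\{v_j\}$ converges to $h$ at every point
of~$B$.
\end{lem}

\begin{proof}
The functional $\varphi\mapsto\|g_{h+\varphi}\|_p$ on $\Npz(\Om)$ is convex and
continuous, hence weakly lower semicontinuous. By (B), its only minimizer is $0$.
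The functions $\varphi_j=v_j-\psi_j$ form a minimizing sequence, because
\[
  \|g_{h+\varphi_j}\|_p\le\|g_{\psi_j}\|_p+\|g_{h-\psi_j}\|_p\to\|g_h\|_p.
\]
By (A) this sequence is bounded and has a weakly convergent subsequence, whose
limit must be $0$. Along this subsequence, $v_j\to h$ weakly in $L^p(\Om)$. By (C)
and Ascoli's theorem, a further subsequence converges locally uniformly in $B$.
Its limit is continuous and equals $h$ a.e.\ in $B$, hence everywhere in $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
It suffices to prove that $\overline{P}f=h$. Indeed, applying this to $-f$ and $-F$
gives $\underline{P}f=h$. Fix a ball $B\Subset\Om$. By (A) there are Lipschitz
functions $\eta_j$, compactly supported in $\Om$, with $\eta_j\to h-F$ in
$\Np(\Om)$. The functions
\[
    \psi_j^{\pm}=F+\eta_j\pm u/j
\]
are locally Lipschitz and tend to $h$ in $\Np(\Om)$.

\medskip
\emph{Step 1: $\overline{P}f\le h$ in $B$.}
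Let $v_j$ be the function given by (B) for $V=\Om$, $\psi=\psi_j^+$ and
$S=\Om\setminus B$. It is $p$-superharmonic in $\Om$ and $p$-harmonic in $B$. Since
$\psi_j^+$ is a competitor, $\|g_{v_j}\|_p\le\|g_{\psi_j^+}\|_p$. Since $\psi_j^+$
is continuous and $v_j=\essliminf v_j$, we have $v_j\ge\psi_j^+$ everywhere in
$\Om\setminus\overline{B}$. Thus
\[
   v_j\ge F+u/j\quad\text{outside the compact set }\overline{B}\cup\supp\eta_j.
\]
Being lower semicontinuous, $v_j$ is therefore bounded from below in $\Om$. Its
lower limit is at least $f(\xi)$ at each $\xi\in\bdR\Om$ by~\eqref{eq:F}, and is
$\infty$ at each $\xi\in\FF$ by Theorem~\ref{thm:cap}. So $v_j\in\UU_f$ and
$\overline{P}f\le v_j$. Lemma~\ref{lem:min} now gives $\overline{P}f\le h$ in $B$.

\medskip
\emph{Step 2: $h\le w$ in $B$ for every $w\in\UU_f$.}
We first show that, for each $j$,
\[
   W_j:=\{y\in\Om: w(y)<F(y)-u(y)/j\}\Subset\Om.
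\]
Otherwise $W_j$ contains an escaping sequence $\{y_i\}$. As $F$ is bounded and $w$
is bounded from below, $u$ is bounded on $W_j$. By Lemma~\ref{lem:end} we may
therefore assume that $y_i\to\xi\in\bdR\Om$. Then~\eqref{eq:F} and $u\ge1$ give the
contradiction
\[
   f(\xi)\le\liminf_{i\to\infty}w(y_i)\le f(\xi)-1/j.
\]

Now choose an open set $V_j\Subset\Om$ containing $W_j\cup\supp\eta_j\cup B$. On
$\partial V_j$ we have $\psi_j^-=F-u/j\le w$. The restriction of $\psi_j^-$ to the
compact set $\overline{V}_j$ is Lipschitz, and so extends to a Lipschitz function
on $X$. Hence $H_{V_j}\psi_j^-\le w$ in $V_j$, by the definition of
$p$-superharmonicity. Let $v_j=H_{V_j}\psi_j^-$ in $V_j$ and $v_j=\psi_j^-$ in
$\Om\setminus V_j$. Then $v_j\in\psi_j^-+\Npz(\Om)$ and
$\|g_{v_j}\|_p\le\|g_{\psi_j^-}\|_p$. In $B$, the function $v_j$ is $p$-harmonic and
at most $w$. Lemma~\ref{lem:min} gives $h\le w$ in $B$.

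\medskip
Since $B$ was arbitrary, the two steps show that $\overline{P}f=h$ in $\Om$.
\end{proof}

\begin{remk}
In~\cite{AS}, Theorem~\ref{thm:res} is proved for real-valued $f$ and under the
standing hypothesis on totally ordered families of ends,
\cite[Assumption~2.9]{AS}. That hypothesis enters through the comparison
principle \cite[Proposition~7.3]{ES}, which yields
$\underline{P}f\le\overline{P}f$. Step~2 avoids it by comparing each upper function
directly with $h$. We make no claim about the comparison principle itself for
domains that fail the hypothesis.
\end{remk}

\end{document}
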